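\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The decay threshold for Schr\"odinger dispersive estimates\\
in dimensions one and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We ask how fast a real potential $V$ must decay for $e^{itH}P_{ac}$ to map
$L^1(\R^d)$ to $L^\infty(\R^d)$ at the free rate $|t|^{-d/2}$. Here
$H=-\Delta+V$, and $P_{ac}$ projects onto its absolutely continuous subspace.
For $d=1$ we find conditions that are both necessary and sufficient. For $d=3$
we show that the decay known to be sufficient cannot be relaxed.

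On the line we always assume that $V$ is real and locally integrable, and that
\begin{equation}\label{eq:V0}
\lim_{|x|\to\infty}\int_x^{x+1}|V(y)|\,dy=0 .
\end{equation}
We write $V_\pm=\max(\pm V,0)$, $\la x\ra=(1+|x|^2)^{1/2}$,
$L^1_1=L^1(\R,\la x\ra\,dx)$, and
\[ [V]=\sup_{R>0}\;R\int_{|x|>R}|V(x)|\,dx . \]
This quantity is finite for $V\in L^1_1$, but also for every $V$ with
$|V(x)|\les\la x\ra^{-2}$. The main result is as follows.

\begin{theorem}\label{thm:main}
Let $H=-\frac{d^2}{dx^2}+V$, where $V$ satisfies \eqref{eq:V0} and
$V_-\in L^1_1$. The following are equivalent.

{\rm (a)} The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous, and
\begin{equation}\label{eq:disp}
\big\|e^{itH}P_{ac}\big\|_{1\to\infty}\le D\,|t|^{-1/2}
\quad\text{for some $D$ and all $t\ne0$.}
\end{equation}

{\rm (b)} $[V]<\infty$, and every solution of $H\psi=0$ which tends to zero at
both $+\infty$ and $-\infty$ is $O(|x|^{-1})$.
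\end{theorem}

If $V\in L^1_1$, no nontrivial solution of $H\psi=0$ tends to zero, so (b)
always holds. The second condition in (b) is also vacuous for $V\ge0$, and then
the size of the tail alone decides the matter.

\begin{cor}\label{cor:pos}
Let $V\ge0$ be integrable or, more generally, the sum of an integrable function
and a function of bounded variation which vanishes at $\pm\infty$. Then
$\|e^{itH}\|_{1\to\infty}\les|t|^{-1/2}$ if and only if $[V]<\infty$, and the
constant can be taken to depend only on $[V]$.
\end{cor}

For example, $c\la x\ra^{-\mu}$ with $c,\mu>0$ satisfies \eqref{eq:disp} exactly
when $\mu\ge2$. At the threshold rate of decay we can also allow an arbitrary
negative part. Let $e_\pm(\lambda,x)$ be the distorted plane waves, whose
definition is recalled in Section~2.

\begin{theorem}\label{thm:sign}
Let $[V]<\infty$. Then \eqref{eq:disp} is equivalent to each of the properties
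\begin{gather}
\sup_{\lambda>0,\;x\in\R}|e_\pm(\lambda,x)|<\infty,\label{eq:bdd}\\
\big\|\one_{(0,k^2]}(H)\big\|_{1\to\infty}\le Bk
\quad\text{for some $B$ and all $k>0$.}\label{eq:proj}
\end{gather}
One can take $D$ to depend only on $[V]$ and $B$.
\end{theorem}

These properties are not automatic. If $\psi=\la x\ra^{-\alpha}$ with
$\alpha>0$, then $V=\psi''/\psi$ is $O(\la x\ra^{-2})$ and is positive for large
$|x|$. By Theorem~\ref{thm:main}, it satisfies \eqref{eq:disp} exactly when
$\alpha\ge1$.

In three dimensions inverse square decay is not enough, even for small, smooth,
nonnegative potentials.

\begin{theorem}\label{thm:3d}
Let $a\ge0$ be smooth on $[0,\infty)$ and vanish near $0$. Suppose that
$|a^{(j)}(r)|\le C_j\la r\ra^{-2-j}$ for all $j\ge0$, and that
$\int_0^\infty ra(r)\,dr=\infty$. Let $H=-\Delta+a(|x|)(1+\cos|x|^2)$ in $\R^3$.
Then $P_{ac}=I$ and $H$ has no resonance at zero energy, but $e^{iH}$ is not
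bounded from $L^1(\R^3)$ to $L^\infty(\R^3)$.
\end{theorem}

Estimate \eqref{eq:disp} was proved by Weder~\cite{Wed} under moment conditions
of order greater than $\frac32$. Goldberg and Schlag~\cite{GS} obtained it for
$V\in L^1_1$ without a zero energy resonance, and for $\la x\ra^2V\in L^1$ in
general. They asked whether weaker hypotheses would do. Egorova, Kopylova,
Marchenko, and Teschl~\cite{EKMT} showed that $V\in L^1_1$ suffices in the
resonant case too. As far as we know, this is the weakest condition on the size
of $V$ available so far, and the results outside $L^1_1$ concern potentials of a
prescribed shape. Schlag, Soffer, and Staubach~\cite{SSS} treat potentials
asymptotic to a multiple of $x^{-2}$. Kova\v r\'\i k, Truc~\cite{KT} and
Kostenko, Teschl, Toloza~\cite{KTT} treat Bessel operators on the half-line and,
in the latter paper, their perturbations. Hoshiya and Taira~\cite{HT} recently
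proved \eqref{eq:disp} for smooth negative potentials behaving like
$-\la x\ra^{-\mu}$, $0<\mu<2$. Their theorem shows that the implication from (a)
to (b) needs some restriction on $V_-$. They also raised the case of
$c\la x\ra^{-\mu}$ with $c>0$ as a problem. By Corollary~\ref{cor:pos}, the
estimate is false there.

In $\R^3$, when zero is neither an eigenvalue nor a resonance, the dispersive
bound for $|V|\les\la x\ra^{-\beta}$ is due to \cite{GS} if $\beta>3$ and to
Goldberg~\cite{G} if $\beta>2$. Beceanu and Goldberg~\cite{BG} reached a scale
invariant Kato class, which allows the decay $|x|^{-2}(\log|x|)^{-1-\eps}$. The
bound also holds for $c|x|^{-2}$ with $c>0$, see~\cite{FFFP}, whereas it can fail
for $\beta<2$, see~\cite{GVV}. Theorem~\ref{thm:3d} rules out $\beta=2$, and even
the decay $|x|^{-2}(\log|x|)^{-1}$. The idea of matching the oscillation of $V$
to the phase of the first Born term was used by Goldberg and Visan~\cite{GV} in
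dimensions above three.

The proofs in \cite{GS} and \cite{EKMT} place the Jost solutions in the Wiener
algebra, and this is where they need the first moment of $V$. We look at one
dyadic range of energies at a time. After rescaling, the potential is harmless on
$|x|\ge1$, but we have no control of its $L^1$ norm on $[-1,1]$. On that interval
we argue by complex analysis, using only that the eigenvalues of self-adjoint
boundary problems are real. The dyadic pieces are then summed by non-stationary
phase. For the converse we first show that \eqref{eq:disp} bounds the spectral
density of $H$ by a multiple of the free one. This forces $V$ to have a well in
every long interval. If $[V]=\infty$, some of these wells lie between high
barriers, and waves stay in them for too long.

The clause on absolute continuity in (a) cannot be deleted, since Pearson's
sparse potentials~\cite{P} can be nonnegative, satisfy \eqref{eq:V0}, and have
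$P_{ac}=0$. We do not know whether the bound
$\|e^{itH}\|_{1\to\infty}\les|t|^{-1/2}$, with no projection, excludes singular
continuous spectrum under \eqref{eq:V0}. If it does, then
Corollary~\ref{cor:pos} holds for every $V\ge0$ satisfying \eqref{eq:V0}.

\section{The one-dimensional case}

Under \eqref{eq:V0} the form $q(v)=\int(|v'|^2+V|v|^2)$ is closed and bounded
below on $H^1(\R)$. It defines the operator $H$, whose essential spectrum is
$[0,\infty)$ and whose eigenvalues are simple. We write $H$ for the differential
expression as well, and $W[u,v]=uv'-u'v$. Signs are identified with $\pm1$.
Throughout, $\eta$ is a fixed smooth function with $0\le\eta\le1$, equal to $1$
on $[-1,1]$ and supported in $[-2,2]$.

We recall some scattering theory for $V\in L^1(\R)$, see \cite[Chapter~5]{Y}. It
applies whenever $[V]<\infty$. One has $P_{ac}=\one_{(0,\infty)}(H)$. For
$\lambda>0$ the equation $Hf=\lambda^2f$ has the Jost solutions
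$f_\pm(\lambda,x)=e^{\pm i\lambda x}m_\pm(\lambda,x)$, where
\begin{equation}\label{eq:volt}
\begin{aligned}
m_+(\lambda,x)&=1+\int_x^\infty\frac{e^{2i\lambda(y-x)}-1}{2i\lambda}
 \,V(y)m_+(\lambda,y)\,dy,\\
\partial_xm_+(\lambda,x)&=-\int_x^\infty e^{2i\lambda(y-x)}V(y)m_+(\lambda,y)\,dy,
\end{aligned}
\end{equation}
and symmetrically for $m_-$. They satisfy
$W[\overline{f_\tau},f_\tau]=2i\lambda\tau$. The distorted plane waves
$e_\sigma(\lambda,x)$ and the scattering matrix $S(\lambda)$ are determined by
\begin{equation}\label{eq:scat}
e_\sigma=\delta_{\sigma\tau}\overline{f_\tau}+S_{\tau\sigma}f_\tau,
\qquad\sigma,\tau=\pm .
\end{equation}
The matrix $S(\lambda)$ is unitary and symmetric. If $F$ is bounded and compactly
supported in $(0,\infty)$, then $F(\sqrt H)P_{ac}$ has the kernel
\begin{equation}\label{eq:kernel}
\frac1{2\pi}\sum_\sigma\int_0^\infty F(\lambda)\,
e_\sigma(\lambda,x)\overline{e_\sigma(\lambda,y)}\,d\lambda .
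\end{equation}
Hence \eqref{eq:proj} is the same as
\begin{equation}\label{eq:mean}
\sum_\sigma\int_0^k|e_\sigma(\lambda,x)|^2\,d\lambda\le2\pi Bk
\quad\text{for all $x\in\R$, $k>0$,}
\end{equation}
and in particular \eqref{eq:bdd} implies \eqref{eq:proj}. Finally, Gronwall's
inequality in \eqref{eq:volt}, together with \eqref{eq:scat} for $\tau x\ge0$,
gives
\begin{equation}\label{eq:outer}
|e_\sigma(\lambda,x)|+\lambda^{-1}|\partial_xe_\sigma(\lambda,x)|
\le6\exp\Big(\lambda^{-1}\int_{|y|\ge|x|}|V(y)|\,dy\Big).
\end{equation}

\subsection{Dyadic ranges of energy}

Here we show that \eqref{eq:proj} implies \eqref{eq:disp} and \eqref{eq:bdd} when
$[V]<\infty$. Implicit constants in this subsection depend only on $[V]$ and $B$.
The H\"older class of exponent $\frac34$ is denoted by $C^{3/4}$.

\begin{proposition}\label{prop:holder}
Assume $[V]<\infty$ and \eqref{eq:proj}. Then for $\frac12\le\lambda\le2$
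\[ e_\sigma(\lambda,x)=a_\sigma^+(\lambda,x)e^{i\lambda x}
+a_\sigma^-(\lambda,x)e^{-i\lambda x},\qquad
\sup_{x\in\R}\|a_\sigma^\pm(\cdot,x)\|_{C^{3/4}[\frac12,2]}\les1 . \]
\end{proposition}

\begin{proof}
Let $\lambda$ range over $\Lambda=[\frac14,4]$.

{\em Step 1: the Jost solutions.} For $1\le x\le y$ the kernels in
\eqref{eq:volt} have norm $\les y^{3/4}|V(y)|$ in the Banach algebra
$C^{3/4}(\Lambda)$. Summing over dyadic intervals,
$\int_1^\infty y^{3/4}|V|\,dy\les1$. Iteration of the Volterra equation therefore
bounds $m_+(\cdot,x)$ and $\partial_xm_+(\cdot,x)$ in $C^{3/4}(\Lambda)$,
uniformly in $x\ge1$. The same holds for $m_-$ when $x\le-1$.

{\em Step 2: an $L^2$ bound on $[-1,1]$.} Let
$\delta=\min(\frac12,\frac1{40B})$ and $v=\eta(x/\delta)e_\sigma(\lambda,x)$. By
\eqref{eq:proj},
\[ \|\one_{(0,25]}(H)v\|_2^2\le5B\|v\|_1^2\le20B\delta\|v\|_2^2
\le\tfrac12\|v\|_2^2 . \]
The rest of the spectrum is at distance at least $\frac1{16}$ from $\lambda^2$,
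so $\|v\|_2\les\|(H-\lambda^2)v\|_2$. The right-hand side involves only
$e_\sigma$ and $\partial_xe_\sigma$ on $|x|\ge\delta$, where they are $\les1$ by
\eqref{eq:outer}. Thus $\|e_\sigma(\lambda,\cdot)\|_{L^2(-1,1)}\les1$.

{\em Step 3: the scattering matrix.} For $\lambda,\lambda'\in\Lambda$, Step~2
gives
\[ W[e_\sigma(\lambda,\cdot),e_\rho(\lambda',\cdot)]\Big|_{-1}^{1}
=(\lambda^2-\lambda'^2)\int_{-1}^1e_\sigma(\lambda,x)e_\rho(\lambda',x)\,dx
=O(|\lambda-\lambda'|). \]
At the endpoint $x=\tau$ insert \eqref{eq:scat}, and use Step~1 to replace
$f_\tau(\lambda',\cdot)$ by $f_\tau(\lambda,\cdot)$. The left-hand side becomes
\[ 2i\lambda\big(S_{\sigma\rho}(\lambda')-S_{\rho\sigma}(\lambda)\big)
+O(|\lambda-\lambda'|^{3/4}). \]
Since $S$ is symmetric, $\|S\|_{C^{3/4}(\Lambda)}\les1$. In view of
\eqref{eq:scat} and Step~1, this proves the proposition for $|x|\ge1$. It also
bounds the Cauchy data of $e_\sigma$ at $\pm1$ in $C^{3/4}(\Lambda)$.

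{\em Step 4: a boundary problem on $[-1,1]$.} Fix $x\in(-1,1)$ and
$\lambda_0\in[\frac12,2]$, and put $E_0=\lambda_0^2$. It remains to bound
$e_\sigma(\cdot,x)$ in $C^{3/4}$ on a neighborhood of $\lambda_0$ of radius
$\gtrsim1$, for then we may take $a_\sigma^+=e^{-i\lambda x}e_\sigma$ and
$a_\sigma^-=0$.

For complex $\beta$ let $b_\tau u=\tau u'(\tau)+\beta u(\tau)$, and let
$M_\beta(\lambda)$ be the $2\times2$ matrix with entries $b_\tau e_\sigma$. If
$u=\sum c_\sigma e_\sigma$, then ${\rm Im}\,(u'\bar u)$ is constant and
$W[u,f_\tau]=2i\lambda\tau c_\tau$. Taking $\beta=i$, we find
\[ |M_i(\lambda)c|^2=\sum_\tau\big(|u'(\tau)|^2+|u(\tau)|^2\big)\gtrsim|c|^2 . \]
So $|\det M_i(\lambda_0)|\gtrsim1$. The determinant is a polynomial of degree at
most two in $\beta$, hence $|\det M_\beta(\lambda_0)|\gtrsim1$ for some
$\beta\in\{-1,0,1\}$. Fix this $\beta$. By Step~3 there is $r\le\frac1{32}$,
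$r\gtrsim1$, such that $|\det M_\beta(\lambda)|\gtrsim1$ whenever
$|\lambda^2-E_0|\le4r$.

Let $H_\beta$ be the self-adjoint realization of $H$ on $[-1,1]$ with the
boundary conditions $b_\pm u=0$. Its eigenvalues $E_n$ then satisfy
$|E_n-E_0|>4r$. For complex $z$ with $|z-E_0|<4r$, let $p_\tau(z)$ be the value
at $x$ of the solution of
\[ Hu=zu,\qquad b_\tau u=1,\qquad b_{-\tau}u=0 . \]
This is an analytic function, and
\begin{equation}\label{eq:poisson}
e_\sigma(\lambda,x)=\sum_\tau(b_\tau e_\sigma)\,p_\tau(\lambda^2).
\end{equation}
Inverting $M_\beta$ and using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:pL2}
\int_{E_0-r}^{E_0+r}|p_\tau(E)|^2\,dE\les1 .
\end{equation}

{\em Step 5: complex energies.} Let $\phi_\tau(z,\cdot)$ solve $H\phi=z\phi$ with
$\phi(\tau)=1$ and $b_\tau\phi=0$. Then
$b_\tau\phi_{-\tau}=W[\phi_+,\phi_-]$, so that
$p_\tau(z)=\phi_{-\tau}(z,x)/W[\phi_+,\phi_-]$. Consequently
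\[ g(z):=p_\tau(z)\phi_\tau(z,x)=(H_\beta-z)^{-1}(x,x)
=\sum_n\frac{|\psi_n(x)|^2}{E_n-z}, \]
where $\psi_n$ are the normalized eigenfunctions of $H_\beta$. The function
$\phi_\tau(\cdot,x)$ is entire of order at most $\frac12$. Its zeros are real,
because they are eigenvalues of a self-adjoint problem on the interval between
$x$ and $\tau$. Hadamard's factorization gives
$|\phi_\tau(E+is,x)|\ge|\phi_\tau(E,x)|$ for real $E$ and $s$. Therefore
\begin{equation}\label{eq:vert}
|p_\tau(E+is)|\,|g(E)|\le|p_\tau(E)|\,|g(E+is)|
\end{equation}
on the square $Q=\{E+is:|E-E_0|\le r,\ |s|\le r\}$.

For $z\in Q$ we have $\frac12\le|E_n-z|/|E_n-E_0|\le\frac32$. With
$\gamma=g'(E_0)>0$, it follows that $|g'|\le4\gamma$ on $Q$ and
$g'\ge\frac49\gamma$ on $Q\cap\R$. Let $E_*$ minimize $|g|$ on $Q\cap\R$. Either
$g(E_*)=0$ or $g$ has constant sign on that interval, and in both cases
$|g(E)|\ge\frac49\gamma|E-E_*|$ there. Since $|g(E+is)|\le|g(E)|+4\gamma r$,
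inequality \eqref{eq:vert} yields
\[ |p_\tau(E+is)|\le|p_\tau(E)|\Big(1+\frac{9r}{|E-E_*|}\Big),\qquad E\ne E_* . \]
By \eqref{eq:pL2} and H\"older's inequality, $\iint_Q|p_\tau|^{1/2}\les1$. As
$|p_\tau|^{1/2}$ is subharmonic, $|p_\tau|\les1$ for $|z-E_0|\le r/2$. Cauchy's
estimate gives $|p_\tau'|\les1$ for $|z-E_0|\le r/4$. Now \eqref{eq:poisson} and
Step~3 complete the proof.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $a$ be supported in $[\frac12,2]$ with $\|a\|_{C^{3/4}(\R)}\le1$, and let
$t\ge1$, $s\in\R$. Then $\int e^{i(t\lambda^2+s\lambda)}a(\lambda)\,d\lambda$ is
$O(t^{-1/2})$. It is $O(t^{-3/4})$ if $|s|\notin[t/2,8t]$.
\end{lemma}

\begin{proof}
Since $\frac34>\frac12$, Bernstein's theorem gives $\|\hat a\|_1\les1$, and the
first bound is the dispersive estimate for the free equation. For the second,
mollify $a$ at scale $1/(8t)$. This changes the integral by $O(t^{-3/4})$, and
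produces an amplitude supported in $[\frac38,\frac{17}8]$ whose derivative is
$O(t^{1/4})$. On that interval $|2t\lambda+s|\ge t/4$, so one integration by
parts suffices.
\end{proof}

The potentials $V_k(x)=k^{-2}V(x/k)$ have the same $[V]$ and $B$ as $V$, and
$e_\sigma^V(k\lambda,x)=e_\sigma^{V_k}(\lambda,kx)$. Thus
Proposition~\ref{prop:holder} implies \eqref{eq:bdd}. By the same scaling and by
complex conjugation, it is enough to prove \eqref{eq:disp} for $t=1$. For
$\lambda>0$ write
\[ 1=\eta(\lambda)+\sum_{j\ge1}\chi(2^{-j}\lambda),\qquad
\chi(\lambda)=\eta(\lambda)-\eta(2\lambda). \]
The first term contributes at most $\|\one_{(0,4]}(H)\|_{1\to2}^2\le2B$ to the
norm of $e^{iH}P_{ac}$. By \eqref{eq:kernel}, the term with $2^j=k$ contributes
the kernel
\[ \frac k{2\pi}\sum_\sigma\int_0^\infty e^{ik^2\lambda^2}\chi(\lambda)\,
e_\sigma^{V_k}(\lambda,kx)\overline{e_\sigma^{V_k}(\lambda,ky)}\,d\lambda . \]
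Apply Proposition~\ref{prop:holder}, and then Lemma~\ref{lem:osc} with $t=k^2$
and $s=k(\pm x\pm y)$. The kernel is always $O(1)$, and it is $O(k^{-1/2})$
unless $|x+y|$ or $|x-y|$ lies in $[k/2,8k]$. For given $x,y$ this happens for at
most ten values of $j$. The sum over $j$ is therefore bounded uniformly in $x,y$,
which proves \eqref{eq:disp}.

\subsection{Low energies}

We next prove that (b) implies (a) in Theorem~\ref{thm:main}. By the preceding
subsection, we only have to check \eqref{eq:bdd}. From now on implicit constants
may depend on $V$.

\begin{lemma}\label{lem:zero}
Assume $V_-\in L^1_1$ and {\rm (b)}. There is a real solution $\psi$ of
$H\psi=0$, possibly zero, with $|\psi(x)|\les\la x\ra^{-1}$ and
\[ \|v\|_\infty\les r\|Hv\|_1+|\la v,\psi\ra| \]
for all $r\ge1$ and all $v$ in the domain of $H$ supported in $[-r,r]$.
\end{lemma}

\begin{proof}
Choose $R\ge1$ with $\int_{|x|>R}|x|V_-\le\frac14$. By contraction, the equation
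$h(x)=1-\int_x^\infty(y-x)V_-(y)h(y)\,dy$ has a solution on $[R,\infty)$ with
$\frac34\le h\le1$. Since $h''=-V_-h$, the function $h\omega$ solves $Hu=0$
exactly when $(h^2\omega')'=h^2V_+\omega$. The solutions of this equation with
$\omega(R)=1$ and $\omega(n)=0$ decrease on $[R,n]$. A subsequence converges, as
$n\to\infty$, to a positive nonincreasing solution. We obtain a real solution
$u_+$ of $Hu=0$ on $\R$ with
\begin{equation}\label{eq:mono}
0<u_+(y)\le2u_+(x)\qquad\text{for }R\le x\le y .
\end{equation}
Let $u_-$ be the analogous solution for $-\infty$.

Put $N=\|Hv\|_1$ and $c_+=v(R)/u_+(R)$. For $x\ge R$,
\[ |W[u_+,v](x)|=\Big|\int_x^\infty u_+Hv\Big|\le2Nu_+(x). \]
Thus $|(v/u_+)'|\le2N/u_+$, and \eqref{eq:mono} gives $|v-c_+u_+|\le4Nx$ on
$[R,\infty)$. The Cauchy data of $v-c_+u_+$ at $R$ are $O(N)$, so this function
is $O(N)$ on $[-R,R]$ by Gronwall's inequality. The same argument applies on the
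left, and we arrive at
\begin{equation}\label{eq:cpm}
|v(x)-c_\pm u_\pm(x)|\les N\la x\ra\qquad\text{for }\pm x\ge-R .
\end{equation}
In particular $c_+u_+-c_-u_-=O(N)$ on $[-R,R]$. If $u_+$ and $u_-$ are linearly
independent, then $|c_\pm|\les N$ and the lemma holds with $\psi=0$.

Otherwise $u_+$ is bounded on $\R$, and \eqref{eq:cpm} gives
\begin{equation}\label{eq:c}
|v(x)-c_+u_+(x)|\les N\la x\ra\qquad\text{for all }x .
\end{equation}
Suppose $u_+$ fails to tend to zero at one end. By \eqref{eq:mono}, or its
analogue for $u_-$, it is bounded away from zero on the corresponding half-line
$\pm x\ge R$. Evaluating \eqref{eq:c} at $\pm(r+R)$ gives $|c_+|\les Nr$, and
again we take $\psi=0$. In the remaining case $\psi=u_+$ is $O(\la x\ra^{-1})$
by~(b). Integrating $(v-c_+\psi)\psi$ over $[-r,r]$ and using \eqref{eq:c}, we
get $|c_+|\int_{-1}^1\psi^2\les|\la v,\psi\ra|+Nr$, as required.
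\end{proof}

Let $\delta>0$ be small. For $\lambda\ge\delta$ the plane waves are uniformly
bounded by \eqref{eq:outer}, since $V\in L^1$. For $\lambda<\delta$ set
$r=\delta/\lambda$. Then \eqref{eq:outer} gives
$|e_\sigma|+r|\partial_xe_\sigma|\le C_\delta$ on $|x|\ge r$. Let
$v=\eta(x/r)e_\sigma$. The function $g=(H-\lambda^2)v$ is supported in
$r\le|x|\le2r$ and satisfies $\|g\|_1\le C_\delta/r$. From $\la Hv,\psi\ra=0$ we
get
\[ |\la v,\psi\ra|=\lambda^{-2}|\la g,\psi\ra|\les C_\delta(\lambda r)^{-2}
=C_\delta\delta^{-2}. \]
Lemma~\ref{lem:zero} now yields
\[ \|v\|_\infty\le Cr\lambda^2\|v\|_1+C_\delta'
\le4C\delta^2\|v\|_\infty+C_\delta', \]
with $C$ independent of $\delta$. Choosing $4C\delta^2\le\frac12$ proves
\eqref{eq:bdd}, and hence (a).

\subsection{The spectral density}

The converse statements rest on the following consequence of \eqref{eq:disp}.

\begin{proposition}\label{prop:dens}
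Assume only \eqref{eq:V0} and \eqref{eq:disp}. For $f\in L^1\cap L^2$ and bounded
Borel $F\ge0$,
\begin{equation}\label{eq:dens}
\la F(\sqrt H)P_{ac}f,f\ra\le4D^2\|f\|_1^2\int_0^\infty F(\lambda)\,d\lambda .
\end{equation}
\end{proposition}

With $F=\one_{(0,k]}$ this gives \eqref{eq:proj}, which is the last implication
needed for Theorem~\ref{thm:sign}.

The reason for \eqref{eq:dens} is that energy $\lambda^2$ is found near
$|x|=2\lambda t$ at large times. Under \eqref{eq:V0} alone we cannot compare with
the free evolution to see this. Instead, conservation of energy bounds the mean
velocity from above, and the density of states does the same for the mean
reciprocal velocity. The two bounds leave room for only one value. A one-sided
bound is played against the density of states in a similar way in the theory of
Christoffel functions, see M\'at\'e, Nevai, Totik~\cite{MNT} and
Simon~\cite{Si}.

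Let $H_\pm$ be the Dirichlet realizations of $H$ on the half-lines $\pm x>0$. For
$F\ge0$ and $\varphi\in L^2(0,\infty)$ put
\[ A_T(F,\varphi)=\frac1{\log T}\int_1^T\int_0^\infty F\Big(\frac x{2t}\Big)
\big|e^{itH_+}\varphi(x)\big|^2\,dx\,\frac{dt}t . \]

\begin{lemma}\label{lem:vel}
Assume \eqref{eq:V0}. If $0\le F\in C_c(0,\infty)$ and $\varphi$ lies in the
absolutely continuous subspace of $H_+$, then
$\liminf_{T\to\infty}A_T(F,\varphi)\ge\la F(\sqrt{H_+})\varphi,\varphi\ra$.
\end{lemma}

\begin{proof}
Let $\theta(E,x)$ solve $H\theta=E\theta$ with $\theta(E,0)=0$ and
$\partial_x\theta(E,0)=1$. Let $\rho$ be the corresponding spectral measure of
$H_+$, let $w$ be the density of its absolutely continuous part, and let
$\Sigma=\{E>0:w(E)>0\}$. The map
$h\mapsto\int_\Sigma h(E)\theta(E,\cdot)\sqrt{w(E)}\,dE$ is unitary from
$L^2(\Sigma)$ onto the absolutely continuous subspace, and it diagonalizes $H_+$
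there.

The measure $\mu_x=\theta(E,x)^2\rho(dE)$ has the Stieltjes transform $G(x,x;z)$,
where $G$ is the Green's function of $H_+$. For fixed nonreal $z$ the function
$G(x,y;z)$ is bounded, since the resolvent maps $H^{-1}$ to $H^1_0$. The free
Dirichlet Green's function $G_0$ decays exponentially in $|x-y|$. So
\eqref{eq:V0} implies
\[ G(x,x;z)-G_0(x,x;z)=-\int_0^\infty G_0(x,y;z)V(y)G(y,x;z)\,dy\to0
\quad\text{as }x\to\infty. \]
Moreover $G_0(x,x;z)\to i/(2\sqrt z)$, the Stieltjes transform of
$dE/(2\pi\sqrt E)$. Hence
\begin{equation}\label{eq:dos}
\lim_{x\to\infty}\mu_x([\lambda^2,b^2])=(b-\lambda)/\pi,\qquad0<\lambda<b .
\end{equation}

Write $A_T(F,\varphi)=\la\Gamma_T\varphi,\varphi\ra$, where $\Gamma_T$ is the
logarithmic average of $e^{-itH_+}F(x/2t)e^{itH_+}$. These operators are
uniformly bounded. Let $\Gamma$ be any weak limit along a sequence
$T\to\infty$. For fixed $s$ we have $\sup_x|F(x/2t)-F(x/2(t+s))|\to0$ as
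$t\to\infty$, so $\Gamma$ commutes with $e^{isH_+}$. As $H_+$ has simple
spectrum, $\Gamma=\gamma(H_+)$ for a bounded Borel function $\gamma\ge0$. It
suffices to prove $\gamma(\lambda^2)\ge F(\lambda)$ whenever
$\lambda^2\in\Sigma$ is a Lebesgue point of $\one_\Sigma$ and of
$\gamma\one_\Sigma$.

Fix such a $\lambda>0$. For $b>\lambda$ let $J=[\lambda^2,b^2]\cap\Sigma$. Let
$\varphi_b$ be the unit vector given by $h=|J|^{-1/2}\one_J$, and put
$u(t)=e^{itH_+}\varphi_b$. Then $u(t)$ is bounded in $H^1$ and tends to zero
weakly, hence locally uniformly. By \eqref{eq:V0} we have $\int V|u(t)|^2\to0$,
and so $\|\partial_xu(t)\|_2\le b+o(1)$. For fixed $t$, the derivative in $s$ of
$\int\min(x,6\lambda t)|u(s)|^2\,dx$ is at most $2\|\partial_xu(s)\|_2$. At $s=0$
this integral is $o(t)$ by dominated convergence. Integrating over $0\le s\le t$
and dividing by $2t$, we find that the function $F_1(\xi)=\min(\xi,3\lambda)$
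satisfies
\begin{equation}\label{eq:fast}
\limsup_{T\to\infty}A_T(F_1,\varphi_b)\le b .
\end{equation}

Next let $F_2(\xi)=1/\xi$, so that
\[ A_T(F_2,\varphi_b)=\frac2{\log T}\int_0^\infty\int_1^T|u(t,x)|^2\,dt\,
\frac{dx}x . \]
The region $x>T$ contributes at most $2/\log T$. Since $h$ is real, $|u(t,x)|$ is
even in $t$, and Plancherel's theorem gives
\[ \int_0^\infty|u(t,x)|^2\,dt\le\pi|J|^{-1}\mu_x([\lambda^2,b^2]). \]
The right-hand side is $O(x^2)$ as $x\to0$. Using this bound for $x\le T$,
together with \eqref{eq:dos}, we get
\begin{equation}\label{eq:slow}
\limsup_{T\to\infty}A_T(F_2,\varphi_b)\le2(b-\lambda)/|J| .
\end{equation}
The last expression tends to $1/\lambda$ as $b\downarrow\lambda$.

The function $K=F_1/\lambda+\lambda F_2-2$ is nonnegative, and it is bounded away
from zero outside every neighborhood of $\lambda$. Given $\eps>0$, we thus have
$F\ge F(\lambda)-\eps-C_\eps K$ on $(0,\infty)$. By \eqref{eq:fast} and
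\eqref{eq:slow}, $\limsup_TA_T(K,\varphi_b)\to0$ as $b\downarrow\lambda$.
Therefore
\[ \gamma(\lambda^2)=\lim_{b\downarrow\lambda}\frac1{|J|}\int_J\gamma\,dE
=\lim_{b\downarrow\lambda}\la\Gamma\varphi_b,\varphi_b\ra\ge F(\lambda)-\eps .
\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dens}]
Both sides of \eqref{eq:dens} are integrals of $F$ against Radon measures on
$(0,\infty)$, so we may assume $F\in C_c(0,\infty)$. The resolvents of $H$ and
$H_D=H_-\oplus H_+$ differ by an operator of rank one. By the Kuroda--Birman
theorem \cite[Theorem~XI.9]{RS}, the wave operators for this pair exist and are
complete. Thus there is an absolutely continuous vector $\varphi$ for $H_D$, with
the same spectral measure as $P_{ac}f$, such that
$\|e^{itH}P_{ac}f-e^{itH_D}\varphi\|_2\to0$ as $t\to\infty$. Applying
Lemma~\ref{lem:vel} on both half-lines gives
\[ \la F(\sqrt H)P_{ac}f,f\ra\le\limsup_{t\to\infty}
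\int_\R F\Big(\frac{|x|}{2t}\Big)\big|e^{itH}P_{ac}f(x)\big|^2\,dx . \]
By \eqref{eq:disp}, the integral is at most
$D^2t^{-1}\|f\|_1^2\cdot4t\int F$.
\end{proof}

\subsection{Wells and barriers}

It remains to deduce (b) from (a) in Theorem~\ref{thm:main}. Assume (a) and
$V_-\in L^1_1$. Then \eqref{eq:dens} holds with $P_{ac}=\one_{(0,\infty)}(H)$.
Comparison with the potential $-V_-$ shows that $H$ has finitely many negative
eigenvalues, so $I-P_{ac}$ has finite rank.

\begin{lemma}\label{lem:well}
There is a constant $C_1$ such that the lowest Dirichlet eigenvalue of $H$ on any
bounded interval $J$ is at most $C_1|J|^{-2}$.
\end{lemma}

\begin{proof}
We use only \eqref{eq:dens}, which is invariant under translations. So it
suffices to consider the lowest Dirichlet eigenvalue $E(s)$ on $[-s,s]$. We claim
that for some $L=L(D)$,
\begin{equation}\label{eq:step}
E=E(s)>0,\quad\ell=LE^{-1/2},\quad s\ge2\ell
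\qquad\Longrightarrow\qquad E(s-\ell)\ge E+\ell^{-2}.
\end{equation}

Suppose the conclusion fails. Let $q_E=q-E\|\cdot\|_2^2$, and let $u$ be the
normalized ground state on $[-s+\ell,s-\ell]$, extended by zero. Take a smooth
real $\zeta$ supported in $[-1,1]$ such that the functions
$\zeta_j=\zeta(x/\ell-j)$, $j\in{\mathbb Z}$, satisfy $\sum\zeta_j^2=1$. The IMS
localization formula gives
\[ \sum_jq_E(\zeta_ju)=q_E(u)+\sum_j\|\zeta_j'u\|_2^2\le C_0\ell^{-2} \]
with an absolute constant $C_0$. Hence some multiple $v$ of one of the $\zeta_ju$
has $\|v\|_2=1$ and $q_E(v)\le C_0\ell^{-2}$. Note that $\|v\|_1^2\le2\ell$.

Let $\kappa(x)=\min(1,(s-|x|)_+/\ell)$. For $\varphi$ in the domain of $H$,
\[ \la v,(H-E)\varphi\ra=q_E(v,\kappa\varphi),\qquad
q_E(\kappa\varphi)={\rm Re}\,\la(H-E)\varphi,\kappa^2\varphi\ra
+\|\kappa'\varphi\|_2^2 . \]
The form $q_E$ is nonnegative on $H^1_0(-s,s)$, so the Cauchy--Schwarz inequality
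applies to it:
\[ |\la v,(H-E)\varphi\ra|^2\le C_0\ell^{-2}
\big(\|(H-E)\varphi\|_2\|\varphi\|_2+\ell^{-2}\|\varphi\|_2^2\big). \]
Let $\Pi$ be the spectral projection onto $|H-E|>M\ell^{-2}$, and take
$\varphi=(H-E)^{-1}\Pi v$. Then
$\|\Pi v\|_2^4\le C_0(M^{-1}+M^{-2})\le\frac14$ for a suitable absolute constant
$M$. If $L^2\ge2M$, the interval $[E-M\ell^{-2},E+M\ell^{-2}]$ lies in
$(0,\infty)$, and its image under the square root has length at most
$2M/(L\ell)$. So \eqref{eq:dens} gives
\[ \tfrac12\le\|(I-\Pi)v\|_2^2\le16D^2M/L . \]
This is false for large $L$, which proves \eqref{eq:step}.

Now suppose $E(s_0)>0$. Define $\ell_n=LE(s_n)^{-1/2}$ and $s_{n+1}=s_n-\ell_n$
for as long as $s_n\ge2\ell_n$. By \eqref{eq:step}, $\ell_{n+1}\le\vartheta\ell_n$
with $\vartheta=(1+L^{-2})^{-1/2}<1$. If $s_0\ge(2+(1-\vartheta)^{-1})\ell_0$,
then the process never stops and $s_n\ge2\ell_0$ for all $n$. But then
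$E(2\ell_0)\ge E(s_n)\to\infty$, which is absurd. Hence $s_0\les\ell_0$, that is,
$E(s_0)\les s_0^{-2}$.
\end{proof}

The next lemma says that a localized state has to leak at a definite rate.

\begin{lemma}\label{lem:leak}
Let $v\in H^1(\R)$ have compact support and let $\lambda>0$. If
$g=(H-\lambda^2)v$ is a measure of total variation $\|g\|$, then
$\lambda\|P_{ac}v\|_2^2\le16D^2\|v\|_1\|g\|$.
\end{lemma}

\begin{proof}
The mollifications of $g$ converge in $H^{-1}$ and have $L^1$ norm at most
$\|g\|$. So \eqref{eq:dens} extends to $f=g$ when $F$ has bounded support. In the
variable $k=\sqrt E$, the spectral measure of $P_{ac}v$ therefore has density at
most
\[ 4D^2\min\big(\|v\|_1^2,\ \|g\|^2(k^2-\lambda^2)^{-2}\big). \]
Use $|k^2-\lambda^2|\ge\lambda|k-\lambda|$ and integrate in $k$.
\end{proof}

\begin{proof}[Proof that $[V]$ is finite]
Suppose not. Since $V_-\in L^1_1$, we may assume after a reflection that
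$R\int_R^{2R}V_+$ is unbounded as $R\to\infty$. Fix $0<\eps\le\frac12$ with
$C_1\eps^2\le\frac14$. Some subinterval $[c,c+\eps R/8]$ of $[R,2R]$ carries at
least the fraction $\eps/16$ of $\int_R^{2R}V_+$. Taking $a=c-\eps R/8$ or
$b=c+\eps R/4$, we see that
\[ N_1(a)=\int_a^{(1+\eps)a}(x-a)V_+\,dx\qquad\text{and}\qquad
N_2(b)=\int_{(1-\eps)b}^b(b-x)V_+\,dx \]
are both unbounded at infinity.

Given $N$, choose $a>0$ with $N_1(a)\ge N$. Take it so large that
$\int_a^\infty xV_-\le\frac14$, and that $\|P_{ac}v\|_2^2\ge\frac12\|v\|_2^2$ for
all $v$ supported in $[a,\infty)$. The latter is possible because $I-P_{ac}$ has
finite rank. Then choose $b\ge4a$ with $N_2(b)\ge N$. Let $v\ge0$ be the
Dirichlet ground state on $[a,b]$, extended by zero, and let $E$ be its
eigenvalue. From $v(x)^2\le(x-a)\|v'\|_2^2$ we get $E>0$, and
Lemma~\ref{lem:well} gives $E\le2C_1b^{-2}$.

Put $U=E+V_-$ and $m=\int Uv$, so that $-v''=Uv-V_+v$ on $[a,b]$. The Dirichlet
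Green's function of $-d^2/dx^2$ on $[a,b]$ lies between $0$ and $x-a$. Thus
$v(x)\le m(x-a)$, whence $\int V_-v\le m/4$ and $m\le\frac43E\|v\|_1$.
Integrating the equation, and noting that $v'(a)\ge0\ge v'(b)$, we obtain
\begin{equation}\label{eq:upper}
\int V_+v\le m\le\tfrac43E\|v\|_1 .
\end{equation}

For a lower bound, let $y''=-Uy$ with $y(a)=0$ and $y'(a)=1$. On $[a,(1+\eps)a]$,
for as long as $y\ge0$, we have $y\le x-a$ and therefore
\[ y'\ge1-\tfrac14-\tfrac12E\eps^2b^2\ge\tfrac12 . \]
So $y\ge(x-a)/2$ on this whole interval. Since $W[y,v]$ vanishes at $a$ and has
derivative $V_+yv\ge0$, the quotient $v/y$ is nondecreasing there. It follows
that $v(x)\ge\frac12v'(a)(x-a)$ on $[a,(1+\eps)a]$. In the same way
$v(x)\ge\frac12|v'(b)|(b-x)$ on $[(1-\eps)b,b]$, where we use that $b-x\le x$.
These two intervals are disjoint, so
\[ \int V_+v\ge\tfrac N2\big(|v'(a)|+|v'(b)|\big). \]

On the whole line, $g=(H-E)v=v'(b)\delta_b-v'(a)\delta_a$. The last inequality
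and \eqref{eq:upper} give $\|g\|\le3E\|v\|_1/N$. By Lemma~\ref{lem:leak},
\[ \tfrac12\sqrt E\,\|v\|_2^2\le48D^2N^{-1}E\|v\|_1^2
\le48D^2N^{-1}Eb\,\|v\|_2^2 . \]
Hence $N\le96D^2\sqrt{2C_1}$. This is a contradiction, as $N$ was arbitrary.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $P_0$ be the projection onto $\ker H$. By \eqref{eq:dens} and the
Cauchy--Schwarz inequality,
$\|F(\sqrt H)P_{ac}\|_{1\to\infty}\le4D^2\int F$ for $F\ge0$. Let $v$ be a
compactly supported function in the domain of $H$. Splitting the spectrum at
$k^2$ gives
\[ \|P_{ac}v\|_\infty\le4D^2\big(k\|v\|_1+k^{-1}\|Hv\|_1\big). \]
The finitely many eigenfunctions $\psi_n$ with eigenvalues $E_n<0$ are bounded,
and $\la v,\psi_n\ra=E_n^{-1}\la Hv,\psi_n\ra$. Optimizing in $k$, we find
\begin{equation}\label{eq:GN}
\|v-P_0v\|_\infty\les\big(\|v\|_1\|Hv\|_1\big)^{1/2}+\|Hv\|_1 .
\end{equation}

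Let $\psi\ne0$ be a solution of $H\psi=0$ that tends to zero at both ends. We may
assume it is real. For $r\ge1$ put $\alpha(r)=\max_{2r\le|x|\le4r}|\psi|$. Each
of the intervals $\pm[2r,4r]$ contains a point where $r|\psi'|\le\alpha(r)$.
Since $[V]<\infty$, Gronwall's inequality gives
\begin{equation}\label{eq:doub}
|\psi(x)|+r|\psi'(x)|\les\alpha(r)\qquad\text{for }r\le|x|\le8r .
\end{equation}

First take $v=\eta(x/r)\psi$. Then $\|v\|_1\les r$ and
$\|Hv\|_1\les\alpha(r)/r$. As $\alpha(r)\to0$, it follows from \eqref{eq:GN} that
$P_0v\to\psi$ uniformly as $r\to\infty$. The range of $P_0$ has dimension at most
one, so $\psi\in L^2$ and $\psi$ spans $\ker H$.

Next take $v=(\eta(x/4r)-\eta(x/r))\psi$. By \eqref{eq:doub},
\[ \|v\|_\infty+r^{-1}\|v\|_1+r\|Hv\|_1\les\alpha(r), \]
so \eqref{eq:GN} gives $|\la v,\psi\ra|\les\|P_0v\|_\infty\les\alpha(r)$. On the
other hand, the bound on $\psi'$ in \eqref{eq:doub} shows that
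\[ \la v,\psi\ra\ge\int_{2r\le|x|\le4r}\psi^2\gtrsim r\alpha(r)^2 . \]
Thus $\alpha(r)\les1/r$, which is the second condition in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
For these potentials the spectrum in $(0,\infty)$ is purely absolutely continuous
by Weidmann's theorem~\cite{Wei}. Since $V\ge0$, we have $H\ge0$, and $|\psi|^2$
is convex for every solution of $H\psi=0$. So no nontrivial solution tends to
zero at both ends, $P_{ac}=I$, and the equivalence follows from
Theorem~\ref{thm:main}. The kernel of $e^{-sH}$ is dominated by the free heat
kernel, and $\one_{(0,k^2]}(H)\le e^{1-H/k^2}$. Hence \eqref{eq:proj} holds with
$B=e/\sqrt{4\pi}$, and Theorem~\ref{thm:sign} gives the statement about the
constant.
\end{proof}

\section{The three-dimensional case}

We prove Theorem~\ref{thm:3d}. Write $V(r)=a(r)(1+\cos r^2)$. Since
$0\le V\les\la r\ra^{-2}$, the operator $H$ is nonnegative and has neither
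singular continuous spectrum nor positive eigenvalues, see
\cite[Theorems~XIII.33 and~XIII.58]{RS}. An eigenfunction or resonance at zero
energy is a solution of $H\psi=0$ with $\la x\ra^{-\sigma}\psi\in L^2$ for all
$\sigma>\frac12$. For such a solution $|\psi|^2$ is subharmonic, and its means
over large balls tend to zero. Hence $\psi=0$, and $P_{ac}=I$.

On radial functions, $H$ is equivalent to $-d^2/dr^2+V(r)$ on $(0,\infty)$ with
the Dirichlet condition. The spectral measure of that operator is
\[ \rho(dE)=\frac1\pi\,{\rm Im}\,
\frac{\partial_rf_+(\lambda,0)}{f_+(\lambda,0)}\,dE,\qquad E=\lambda^2>0 . \]

\begin{lemma}\label{lem:weyl}
As $\lambda\to\infty$,
\[ \frac{\partial_rf_+(\lambda,0)}{f_+(\lambda,0)}
=i\lambda-\frac{\sqrt\pi}2\,a(\lambda)\,e^{i(\lambda^2-\pi/4)}+O(\lambda^{-3}). \]
\end{lemma}

\begin{proof}
Let $\mu_1(r)=-\int_r^\infty e^{2i\lambda(s-r)}V(s)\,ds$. Expanding the cosine
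produces the phases $2\lambda s$ and $2\lambda s\pm s^2$. Their derivatives are
monotone and at least $\lambda$, except for the phase $2\lambda s-s^2$ on
$s\ge\lambda/2$, whose second derivative is $-2$. Van der Corput's lemma gives
\[ |\mu_1(r)|\les\omega(r):=\lambda^{-1}\la r\ra^{-2}+(\lambda+r)^{-2}. \]
The derivative $\mu_1'$ is given by the same integral, now improper, with $V'$ in
place of $V$. Its amplitudes have size and variation $O(\la r\ra^{-1})$ on
$[r,\infty)$, so the same argument gives $|\mu_1'|\les\lambda^{-1}$.

The function $\omega$ decreases and $\int_0^\infty\omega\les\lambda^{-1}$. Hence
$\int_r^\infty\omega^2\les\omega(r)/\lambda$. For large $\lambda$ we can therefore
solve
\[ \mu(r)=\mu_1(r)+\int_r^\infty e^{2i\lambda(s-r)}\mu(s)^2\,ds \]
by contraction in the norm $\sup|\mu|/\omega$, and
$|\mu-\mu_1|\les\omega/\lambda$. Then $\mu'+2i\lambda\mu+\mu^2=V$, so
$\exp(i\lambda r-\int_r^\infty\mu)$ is the Jost solution. The quotient in the
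lemma thus equals $i\lambda+\mu(0)$. Moreover,
\[ \mu(0)-\mu_1(0)=\int_0^\infty e^{2i\lambda s}\mu_1(s)^2\,ds+O(\lambda^{-3})
=O(\lambda^{-3}), \]
where the last step is an integration by parts, using
$|\mu_1(0)|^2+\int|\mu_1\mu_1'|\les\lambda^{-2}$.

Finally consider $\mu_1(0)$. Since $a$ vanishes near $0$, repeated integration by
parts shows that the phases $2\lambda s$ and $2\lambda s+s^2$ contribute
$O(\lambda^{-3})$. So does the third phase, once the region near $s=\lambda$ is
removed with the cut-off $\eta(4(s-\lambda)/\lambda)$. What remains is
\[ -\tfrac12e^{i\lambda^2}\int e^{-i(s-\lambda)^2}a(s)\,
\eta\big(4(s-\lambda)/\lambda\big)\,ds
=-\tfrac{\sqrt\pi}2\,a(\lambda)\,e^{i(\lambda^2-\pi/4)}+O(\lambda^{-4}). \]
Here we substituted $s=\lambda\xi$ and applied stationary phase with the
parameter $\lambda^2$. This is legitimate because $\lambda^2a(\lambda\xi)$ and
all its derivatives are bounded on $\frac12\le\xi\le\frac32$, uniformly in
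$\lambda$.
\end{proof}

Suppose now that $e^{iH}$ is bounded from $L^1$ to $L^\infty$. As $V\ge0$, the
operators $e^{-\eps H}$ are contractions on $L^1$, so $e^{(i-\eps)H}$ obeys the
same bound for all $\eps>0$. Let $\varphi\ge0$ be smooth and radial, with
integral one, and supported in a ball around the origin on which $V=0$. Then
\[ \la e^{(i-\eps)H}\varphi,\varphi\ra=\frac1{4\pi}\int_0^\infty e^{(i-\eps)E}
\Big(\int_{\R^3}\frac{\sin(\sqrt E|x|)}{\sqrt E|x|}\,\varphi(x)\,dx\Big)^2
\rho(dE). \]
Shrinking the ball, we conclude by dominated convergence that
\begin{equation}\label{eq:rho}
\sup_{\eps>0}\Big|\int_0^\infty e^{(i-\eps)E}\,\rho(dE)\Big|<\infty .
\end{equation}
By Lemma~\ref{lem:weyl}, the density of $\pi\rho$ equals
\[ \sqrt E-\frac{\sqrt\pi}{4i}\,a(\sqrt E)\,e^{i(E-\pi/4)}
+\frac{\sqrt\pi}{4i}\,a(\sqrt E)\,e^{-i(E-\pi/4)} \]
up to a function in $L^1(0,\infty)$. Integrate each term against
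$e^{(i-\eps)E}$. The first gives $\Gamma(\frac32)(\eps-i)^{-3/2}$, which is
bounded. The second is bounded after an integration by parts, since $a(\sqrt E)$
has bounded variation. The third is a fixed nonzero multiple of
$\int_0^\infty e^{-\eps E}a(\sqrt E)\,dE$, which tends to
$2\int_0^\infty ra(r)\,dr=\infty$ as $\eps\to0$. This contradicts \eqref{eq:rho}
and proves Theorem~\ref{thm:3d}.

\begin{thebibliography}{99}

\bibitem{BG} M.~Beceanu, M.~Goldberg, \emph{Schr\"odinger dispersive estimates
for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012).

\bibitem{EKMT} I.~Egorova, E.~Kopylova, V.~A.~Marchenko, G.~Teschl,
\emph{Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon
equations revisited}, Russian Math. Surveys 71 (2016).

\bibitem{FFFP} L.~Fanelli, V.~Felli, M.~Fontelos, A.~Primo, \emph{Time decay of
scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324
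(2013).

\bibitem{G} M.~Goldberg, \emph{Dispersive bounds for the three-dimensional
Schr\"odinger equation with almost critical potentials}, Geom. Funct. Anal. 16
(2006).

\bibitem{GS} M.~Goldberg, W.~Schlag, \emph{Dispersive estimates for Schr\"odinger
operators in dimensions one and three}, Comm. Math. Phys. 251 (2004).

\bibitem{GVV} M.~Goldberg, L.~Vega, N.~Visciglia, \emph{Counterexamples of
Strichartz inequalities for Schr\"odinger equations with repulsive potentials},
Int. Math. Res. Not. (2006), Art. ID 13927.

\bibitem{GV} M.~Goldberg, M.~Visan, \emph{A counterexample to dispersive
estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys.
266 (2006).

\bibitem{HT} A.~Hoshiya, K.~Taira, \emph{Dispersive estimates for Schr\"odinger
operators with negative Coulomb-like potentials in one dimension},
arXiv:2603.29731.

\bibitem{KTT} A.~Kostenko, G.~Teschl, J.~H.~Toloza, \emph{Dispersion estimates
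for spherical Schr\"odinger equations}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{KT} H.~Kova\v r\'\i k, F.~Truc, \emph{Schr\"odinger operators on a
half-line with inverse square potentials}, Math. Model. Nat. Phenom. 9 (2014).

\bibitem{MNT} A.~M\'at\'e, P.~Nevai, V.~Totik, \emph{Szeg\H o's extremum problem
on the unit circle}, Ann. of Math. 134 (1991).

\bibitem{P} D.~B.~Pearson, \emph{Singular continuous measures in scattering
theory}, Comm. Math. Phys. 60 (1978).

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics},
Vols. III and IV, Academic Press, 1979 and 1978.

\bibitem{SSS} W.~Schlag, A.~Soffer, W.~Staubach, \emph{Decay for the wave and
Schr\"odinger evolutions on manifolds with conical ends, I, II}, Trans. Amer.
Math. Soc. 362 (2010).

\bibitem{Si} B.~Simon, \emph{Weak convergence of CD kernels and applications},
Duke Math. J. 146 (2009).

\bibitem{Wed} R.~Weder, \emph{$L^p$--$L^{\dot p}$ estimates for the Schr\"odinger
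equation on the line and inverse scattering for the nonlinear Schr\"odinger
equation with a potential}, J. Funct. Anal. 170 (2000).

\bibitem{Wei} J.~Weidmann, \emph{Zur Spektraltheorie von
Sturm-Liouville-Operatoren}, Math. Z. 98 (1967).

\bibitem{Y} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory},
Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
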